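# Every critical point of the renormalised energy is a limit of stationary $p$-harmonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badran and Van Schaftingen proved that a singular harmonic map from a planar domain to the circle is a limit of stationary $p$-harmonic maps as $p\uparrow2$, provided its vortices form a topologically nondegenerate critical point of the renormalised energy. We remove the nondegeneracy hypothesis. Our maps have the same trace and the same vortices as their limit, and converge at rate $2-p$. They may have finitely many boundary discontinuities, and an example shows that boundary singularities cannot be avoided in general. For maps continuous near the boundary, we prove existence under a weaker topological hypothesis, a multiplicity result, an expansion of the vortex positions, and uniqueness for vortices of degree $\pm1$ in simply connected domains. Uniqueness fails in every higher degree.

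## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^2=\mathbb C$ be a smooth bounded domain and $g\in C^\infty(\partial\Omega,\mathbb S^1)$. Throughout,
$$\varepsilon=2-p\in(0,\tfrac18],\qquad q=\frac p{p-1},$$
and constants $C$ do not depend on $p$. For $u\in W^{1,p}(\Omega,\mathbb S^1)$ put $ju=u^1\nabla u^2-u^2\nabla u^1$, so that $|ju|=|\nabla u|$. Let
$$A(\xi)=|\xi|^{p-2}\xi,\qquad S_p(\xi)=p|\xi|^{p-2}\xi\otimes\xi-|\xi|^pI .$$
As in [BV], $u$ is a *stationary $p$-harmonic map* if it is critical for $\int|\nabla u|^p$ under compactly supported outer and inner variations. Equivalently,
$$\operatorname{div}A(ju)=0,\qquad \operatorname{div}S_p(ju)=0\qquad\text{in }\mathcal D'(\Omega).$$
We call $u$ *boundary-regular* if it is continuous on some neighbourhood of $\partial\Omega$ in $\overline\Omega$.

Fix nonzero integers $d_1,\dots,d_n$. For distinct points $a=(a_1,\dots,a_n)$ of $\Omega$, a *singular harmonic map* with vortices $a$ is a map
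$$u_a=w_a\prod_k\Big(\frac{z-a_k}{|z-a_k|}\Big)^{d_k}$$
with trace $g$, where $w_a\in C^\infty(\overline\Omega,\mathbb S^1)$ is harmonic. We also write $a$ for the set $\{a_1,\dots,a_n\}$.

We fix a family $(u_a)_{a\in\mathcal U}$, with $\mathcal U$ open and $w_a(z)$ smooth in $(a,z)$. Every singular harmonic map $u_*=u_{a^*}$ belongs to such a family, obtained by harmonic extension of the boundary phase as in [BV, §2]. If $\Omega$ is simply connected, $u_a$ is unique and $\mathcal U$ can be the whole configuration space.

With $\Omega_\rho(a)=\Omega\setminus\bigcup_kB_\rho(a_k)$, the *renormalised energy* of [BBH] is
$$W(a)=\lim_{\rho\to0}\Big(\int_{\Omega_\rho(a)}|\nabla u_a|^2-2\pi\sum_kd_k^2\log\frac1\rho\Big).$$

### Previous results

Hardt and Lin [HL] showed that $p$-energy minimisers subconverge to singular harmonic maps minimising $W$; see [VV] for general targets. Chen and Hardt [CH] prescribed the singularities of weakly $p$-harmonic maps, which need not be stationary. Stern [S] proved compactness and quantisation theorems for stationary maps.

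To my knowledge, the best result on approximating a given $u_*$ is the following.

**Theorem** (Badran–Van Schaftingen [BV, Theorem 1]). *Let $a^*$ be a topologically nondegenerate critical point of $W$: on small spheres around $a^*$, $\nabla W$ does not vanish and has nonzero degree. Then for $p$ near $2$ there are stationary $p$-harmonic maps, with vortices $a_p\to a^*$, that converge to $u_*$ locally uniformly in $\Omega\setminus a^*$.*

They also show that $\nabla W(a^*)=0$ is necessary when the gradients converge strongly.

### New results

The main theorem shows that this necessary condition is sufficient.

**Theorem 1.** *For every singular harmonic map $u_*=u_{a^*}$, the following are equivalent.*

*(a) $\nabla W(a^*)=0$.*

*(b) Some sequence of stationary $p$-harmonic maps, with $p\uparrow2$, converges to $u_*$ locally uniformly in $\Omega\setminus a^*$.*

*(c) For every $p$ near $2$ there is a stationary $p$-harmonic map $u_p=e^{i\theta_p}u_*$ with trace $g$, whose singular set in $\Omega$ is exactly $a^*$, such that*
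$$\|\theta_p\|_{C^1(K)}\le C_K(2-p)\qquad\text{for every compact }K\subset\Omega\setminus a^* .$$

*The maps in (c) can be chosen $C^1$ up to $\partial\Omega$, except at no more than $4n$ points of an arbitrarily prescribed boundary arc. Alternatively, they can be chosen boundary-regular, with traces $g_p$ satisfying $\|g_p-g\|_{C^m}\le C_m(2-p)$ for every $m$.*

We next require both boundary regularity and the exact trace $g$. Following [BV], let $u_{p,a}$ minimise the $p$-energy among the maps $e^{i\phi}u_a$ with $\phi\in W_0^{1,p}(\Omega)$. Set
$$W_p(a)=\int_\Omega|\nabla u_{p,a}|^p-\frac{2\pi}\varepsilon\sum_k|d_k|^p,$$
$$V(a)=\lim_{\rho\to0}\Big(-\int_{\Omega_\rho(a)}|\nabla u_a|^2\log|\nabla u_a|+\pi\sum_kd_k^2\log\frac1\rho\,\log\frac{d_k^2}\rho\Big).$$

**Theorem 2.** *We have $V\in C^1(\mathcal U)$. Let $\mathcal U'\Subset\mathcal U$ be open. For $p$ near $2$, $W_p$ is $C^{1,1}$ on $\mathcal U'$. For $a\in\mathcal U'$, the map $u_{p,a}$ is boundary-regular, and it is stationary exactly when $\nabla W_p(a)=0$. In $L^\infty(\mathcal U')$,*
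$$W_p=W+\varepsilon V+O(\varepsilon^2),\qquad \nabla W_p=\nabla W+\varepsilon\nabla V+o(\varepsilon),\qquad D^2W_p=D^2W+o(1).\tag{1}$$
*Moreover, the following hold for $p$ near $2$.*

*(a) Let $Z$ be a compact set of critical points of $W$ that is an isolated invariant set of the negative gradient flow, with nontrivial Conley index. Then there are stationary maps $u_{p,a_p}$ with $\operatorname{dist}(a_p,Z)\to0$.*

*(b) Suppose $\nabla W(a^*)=0$ and $D^2W(a^*)$ is invertible. Then a fixed neighbourhood of $a^*$ contains exactly one $a_p$ for which $u_{p,a_p}$ is stationary, and*
$$a_p=a^*-\varepsilon\,D^2W(a^*)^{-1}\nabla V(a^*)+o(\varepsilon).$$

*(c) If $\Omega$ is simply connected and $\deg g=n\ge1$, there are at least $n$ boundary-regular stationary $p$-harmonic maps with trace $g$ and $n$ vortices of degree one.*

Part (a) contains the theorem of [BV], because the local degree is, up to sign, the Euler characteristic of the Conley index [M]. It also covers every compact Morse–Bott critical manifold, including circles, where the degree vanishes.

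**Theorem 3.** *Let $\Omega$ be simply connected and all $|d_k|=1$. Let $u_p$, with $p\uparrow2$, be any sequence of boundary-regular stationary $p$-harmonic maps with trace $g$ that converges to $u_*$ locally uniformly in $\Omega\setminus a^*$. Then eventually $u_p=u_{p,a_p}$, where $a_p\to a^*$ and $\nabla W_p(a_p)=0$. In particular, if $D^2W(a^*)$ is invertible, $u_p$ is eventually the map of Theorem 2(b).*

Theorem 3 assumes no bound on the energy or on the number of singularities. The last theorem shows that Theorems 1 and 3 are sharp.

**Theorem 4.** *Let $\Omega$ be the unit disc.*

*(a) For some real-analytic $g$ of degree one, $W$ has an isolated critical point whose singular harmonic map $u_*$ is not a limit, in the sense of Theorem 1(b), of boundary-regular stationary $p$-harmonic maps with trace $g$.*

*(b) Let $g=z^d$ with $d\ge2$. The map $u_*=(z/|z|)^d$ corresponds to a nondegenerate critical point and is itself stationary $p$-harmonic for every $p<2$. It is also the limit in $C^1_{\rm loc}(\overline\Omega\setminus\{0\})$ of boundary-regular stationary $p$-harmonic maps with trace $g$ and exactly $2d$ vortices.*

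The idea behind Theorem 1 is as follows. A harmonic phase equal to $\pm2\pi$ on a short boundary arc, and to $0$ on the rest of the boundary, lies in $W^{1,p}$ and does not change the trace. It exerts on the vortices a force proportional, to first order, to the length of the arc. We use $2n$ such arcs to cancel all the forces. This needs an error estimate that is uniform as the arcs shrink, Lemma 3(iii).

The reduction to finitely many forces, and the convexity argument of Lemma 2, come from [BV]. Lemma 3 is in the spirit of the commutator estimates of [IS]. Boundary singularities with smooth boundary data occur in Poon's harmonic maps [P].

## 2. Tools

### Forces

Put $v_y(z)=(z-y)^\perp/|z-y|^2$ and
$$j_a=ju_a=\sum_kd_kv_{a_k}+jw_a .$$
This field is divergence free in $\Omega$. Choose $\chi_k\in C_c^\infty(\Omega)$ with disjoint supports and $\chi_k=1$ near $a_k$. The same cut-offs serve for nearby configurations. For $p\le 2$, define $F_p(\xi)\in(\mathbb R^2)^n$ by
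$$F_p(\xi)_k=-\int_\Omega S_p(\xi)\nabla\chi_k .$$

**Lemma 1** ([BV, §3]). *Let $u=e^{i\theta}u_a$ with $\theta\in W^{1,p}(\Omega)$ and $\operatorname{div}A(ju)=0$. Then for $X\in C_c^\infty(\Omega,\mathbb R^2)$,*
$$\int S_p(ju):DX=-\sum_kF_p(ju)_k\cdot X(a_k).$$
*Thus $F_p(ju)$ does not depend on the cut-offs, and $u$ is stationary if and only if $F_p(ju)=0$.*

*Proof.* Away from $a$, the local phases of $u$ are $p$-harmonic functions, hence local minimisers. So $\operatorname{div}S_p(ju)=0$ there. The field $Y=X-\sum\chi_kX(a_k)$ vanishes on $a$. Cutting it off at distance $\rho$ from $a$ therefore keeps its gradient bounded as $\rho\to0$. Since $S_p(ju)\in L^1$, we get $\int S_p(ju):DY=0$. ∎

Let $j=j_a+\nabla H$ with $H$ harmonic, and put $\beta_k=(j-d_kv_{a_k})(a_k)$. On $\partial B_\rho(a_k)$,
$$S_2(j)e_r=-d_k^2\rho^{-2}e_r+2d_k\rho^{-1}\beta_k^\perp+O(1).$$
Since $\operatorname{div}S_2(j)=0$ away from $a$, it follows that
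$$F_2(j)_k=\int_{\partial B_\rho(a_k)}S_2(j)e_r=4\pi d_k\beta_k^\perp.\tag{2}$$

### The $p$-harmonic correction

For $j\in L^p(\Omega,\mathbb R^2)$, let $\phi[j]\in W_0^{1,p}(\Omega)$ minimise $\|j+\nabla\phi\|_p$, and put $\hat j=j+\nabla\phi[j]$. The minimiser is characterised by $\operatorname{div}A(\hat j)=0$. By uniform convexity, $j\mapsto\hat j$ is continuous on $L^p$. In this notation, $u_{p,a}=e^{i\phi[j_a]}u_a$.

Define the *defect*
$$\delta(j)=\sup\Big\{\int A(j)\cdot\nabla\phi:\ \phi\in W_0^{1,p}(\Omega),\ \|\nabla\phi\|_p\le1\Big\}.$$

**Lemma 2.** *If $\|j\|_p^p\le M/\varepsilon$, then*
$$\|\nabla\phi[j]\|_p\le C_M\delta(j),\qquad 0\le\|j\|_p^p-\|\hat j\|_p^p\le C_M\delta(j)^2 .$$
*If also $\delta(j)\le M\varepsilon$ and $|j|\le M$ on each $\operatorname{supp}\nabla\chi_k$, then $|F_p(\hat j)-F_2(j)|\le C_M\varepsilon$.*

*Proof.* Let $\phi=\phi[j]$ and $m=|j|+|\hat j|$. Since $\varepsilon^{-\varepsilon}$ is bounded, $\|m\|_p^\varepsilon\le C_M$. Pointwise,
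$$(A(\hat j)-A(j))\cdot\nabla\phi\ge(p-1)m^{-\varepsilon}|\nabla\phi|^2 .$$
Hölder's inequality and $\operatorname{div}A(\hat j)=0$ give
$$\|\nabla\phi\|_p^2\le\|m\|_p^\varepsilon\int m^{-\varepsilon}|\nabla\phi|^2\le C_M\delta(j)\|\nabla\phi\|_p .$$
By convexity, $\|j\|_p^p-\|\hat j\|_p^p\le p\,\delta(j)\|\nabla\phi\|_p$. The last assertion follows because, for $|\xi|\le M$,
$$|S_p(\xi+\eta)-S_2(\xi)|\le C_M(\varepsilon+|\eta|+|\eta|^p).\qquad∎$$

**Lemma 3.**

*(i) $\delta(cv_y)=0$ for all $c\in\mathbb R$ and $y\in\mathbb R^2$.*

*(ii) If $\operatorname{div}\xi=0$ and $|\xi|\le M$, then $\delta(\xi)\le C_M\varepsilon$.*

*(iii) $\delta(2v_{b'}-2v_b)\le C\varepsilon$ for all $b,b'\in\mathbb R^2$ with $|b-b'|\le1$.*

*(iv) For $\xi_1,\dots,\xi_m\in L^p$,*
$$\delta\Big(\sum_i\xi_i\Big)\le\sum_i\delta(\xi_i)+C_m\varepsilon\sum_{i<l}\Big(\int_\Omega(|\xi_i||\xi_l|)^{p/2}\Big)^{1/q}.$$

*Proof.* A locally integrable field $f(|z-y|)(z-y)^\perp$ is divergence free in $\mathbb R^2$. This gives (i).

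Let $N(\xi)=A(\xi)-\xi$. For $0<|\xi|\le M$,
$$|DN(\xi)|\le\big||\xi|^{-\varepsilon}-1\big|+\varepsilon|\xi|^{-\varepsilon}\le C_M\varepsilon|\xi|^{-1/4}.$$
Integrating along segments gives
$$|N(\xi)-N(\eta)|\le C_M\varepsilon|\xi-\eta|^{3/4}\qquad(|\xi|,|\eta|\le M).\tag{3}$$
This proves (ii), since $\delta(\xi)\le\|N(\xi)\|_q$ in that case.

Next, for all vectors $\xi,\eta$,
$$|A(\xi+\eta)-A(\xi)-A(\eta)|\le C\varepsilon(|\xi||\eta|)^{(p-1)/2}.\tag{4}$$
By symmetry and homogeneity we may assume $|\eta|\le|\xi|=1$. The left side is then $|N(\xi+\eta)-N(\xi)-N(\eta)|\le C\varepsilon|\eta|^{3/4}$, which proves (4). Iterating (4) and taking $L^q$ norms gives (iv).

For (iii), put $\xi=2v_{b'}-2v_b$. It suffices to write $A(\xi)=\sigma+R$ on $\mathbb R^2$, with $\operatorname{div}\sigma=0$ and $\|R\|_{L^q(\mathbb R^2)}\le C\varepsilon$. Rescaling from $|b-b'|=1$ to $|b-b'|=\ell\le 1$ multiplies $\|R\|_q^q$ by $\ell^\varepsilon\le1$. So we may assume $|b-b'|=1$. Take
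$$\sigma=\xi+\mathbf 1_{B_{1/3}(b')}N(2v_{b'})+\mathbf 1_{B_{1/3}(b)}N(-2v_b).$$
This field is divergence free, as in (i). In $B_{1/3}(b')$,
$$R=\big[A(\xi)-A(2v_{b'})-A(-2v_b)\big]+N(-2v_b),$$
so $|R|\le C\varepsilon|z-b'|^{-(p-1)/2}$ by (3) and (4). The other disc is symmetric. Outside both discs, $|\xi|\le C(1+|z-b|)^{-2}$, so $|R|=|N(\xi)|\le C\varepsilon(1+|z-b|)^{-3/2}$. Together these bounds give $\|R\|_q\le C\varepsilon$. ∎

The integrals in (iv) are bounded when the fields have only $|z-y|^{-1}$ singularities and the singular points of different fields stay a fixed distance apart. Hence, locally uniformly in $a\in\mathcal U$,
$$\|j_a\|_p^p\le C/\varepsilon,\qquad\delta(j_a)\le C\varepsilon.\tag{5}$$

### Regularity

**Lemma 4.** *There is $\varepsilon_0(\Omega)>0$ such that the following holds for $\varepsilon<\varepsilon_0$. Let $O\subset\overline\Omega$ be relatively open. Let $j$ be smooth, divergence free and curl free on $O$, with $\|j\|_{C^1(O)}\le M$. Suppose $\phi\in W^{1,p}(O\cap\Omega)$ vanishes on $O\cap\partial\Omega$ and solves $\operatorname{div}A(j+\nabla\phi)=0$. Then, for compact $K\subset O$,*
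$$\|\phi\|_{C^{1,1/2}(K)}\le C_{K,O,M}\big(\varepsilon+\|\phi\|_{W^{1,p}(O\cap\Omega)}\big).$$

*Proof.* For $\kappa>0$, let $\phi^\kappa$ minimise $\int(\kappa+|j+\nabla\psi|^2)^{p/2}$ over $\psi\in\phi+W_0^{1,p}(O\cap\Omega)$. As $\kappa\to0$, these form a minimising family for the problem with $\kappa=0$. So $\phi^\kappa\to\phi$ in $W^{1,p}$ by uniform convexity.

Locally $j$ is a smooth gradient. Standard regularity theory (local boundedness, [L], and Schauder estimates) therefore shows that $\phi^\kappa$ is smooth on $O$. Its equation gives
$$|\Delta\phi^\kappa|\le\varepsilon(|D^2\phi^\kappa|+|Dj|).$$

Let $s\in\{3/2,6\}$ and let $\zeta$ be a cut-off supported in $O$. Apply the Dirichlet estimate $\|w\|_{W^{2,s}(\Omega)}\le C_\Omega\|\Delta w\|_s$ to $w=\zeta\phi^\kappa$. For $\varepsilon<\varepsilon_0(\Omega)$, the term $\varepsilon\|D^2w\|_s$ is absorbed, leaving
$$\|\zeta\phi^\kappa\|_{W^{2,s}}\le C\big(\varepsilon+\|\phi^\kappa\|_{W^{1,s}(\operatorname{supp}\zeta)}\big).$$
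Use this twice with nested cut-offs, together with $W^{2,3/2}\subset W^{1,6}$ and $W^{2,6}\subset C^{1,1/2}$. Then let $\kappa\to0$. ∎

By (5) and Lemmas 2 and 4, $u_{p,a}$ is boundary-regular. Moreover, $\phi[j_a]=O(\varepsilon)$ in $C^1$ on the part of $\overline\Omega$ at a fixed positive distance from $a$, locally uniformly in $a$.

**Lemma 5.** *If $\operatorname{div}A(ju_p)=0$ and $u_p\to u_*$ locally uniformly in $\Omega\setminus a^*$ as $p\uparrow2$, then the convergence holds in $C^1_{\rm loc}(\Omega\setminus a^*)$.*

*Proof.* On $O\Subset\Omega\setminus a^*$, write $u_p=e^{i\phi_p}u_*$ with $\phi_p\to0$ uniformly. Testing the equation with $\zeta^p\phi_p$, for a cut-off $\zeta$, bounds $\phi_p$ in $W^{1,p}_{\rm loc}(O)$. Apply Lemma 4 and the Arzelà–Ascoli theorem. ∎

### Moving the vortices

For small $h\in(\mathbb R^2)^n$ put
$$\Phi_h=\mathrm{id}+\sum_k\chi_kh_k,\qquad M_h=D\Phi_h,\qquad J_h=\det M_h,\qquad G_h=J_hM_h^{-1}M_h^{-T}.$$
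The diffeomorphism $\Phi_h$ is a translation near each $a_k$ and the identity near $\partial\Omega$. Hence $u_{a+h}\circ\Phi_h=e^{i\psi_h}u_a$, where $\psi_h(z)$ is smooth in $(h,z)$ and vanishes for $h=0$ and for $z\in\partial\Omega$. Changing variables gives
$$W_p(a+h)-W_p(a)=\min_{\phi\in W_0^{1,p}}\int\Big(|M_h^{-T}(\hat j_a+\nabla\phi)|^pJ_h-|\hat j_a|^p\Big),\tag{6}$$
$$W(a+h)-W(a)=\int\Big(G_h(j_a+\nabla\psi_h)\cdot(j_a+\nabla\psi_h)-|j_a|^2\Big).\tag{7}$$
Near $a$, the integrand in (7) is $2j_a\cdot\nabla\psi_h+|\nabla\psi_h|^2$. So $W$ is smooth. Differentiating (7) and using $\operatorname{div}j_a=0$ recovers the known formula
$$\nabla W(a)=F_2(j_a).\tag{8}$$

## 3. Proof of Theorem 1

Clearly (c) implies (b). If (b) holds, then $F_p(ju_p)=0$ by stationarity, and Lemma 5 and (8) give (a).

Assume (a), and fix an open arc $\Gamma\subset\partial\Omega$.

**Step 1: choice of boundary points.** Let $P(z,b)$ be the Poisson kernel of $\Omega$ and $\mathcal G$ its Green function. We claim that the vectors
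$$\big(\nabla_zP(a_k^*,b)\big)_{k=1}^n,\qquad b\in\Gamma,$$
span $\mathbb R^{2n}$.

Suppose $(\lambda_k)$ is orthogonal to all of them. The function $y\mapsto\sum_k\lambda_k\cdot\nabla_z\mathcal G(a_k^*,y)$ is harmonic in the connected set $\Omega\setminus a^*$ and has zero Cauchy data on $\Gamma$. It therefore vanishes identically. Its singularity at $a_k^*$ forces $\lambda_k=0$, proving the claim.

Choose $b_1,\dots,b_{2n}\in\Gamma$ whose vectors form a basis. Let $\gamma_i$ parametrise $\partial\Omega$ by arclength near $b_i=\gamma_i(0)$, with $\Omega$ on the left. For small $t\in\mathbb R^{2n}$ set
$$H_t(z)=2\pi\sum_i\int_0^{t_i}P(z,\gamma_i(s))\,ds,\qquad j^t=j_{a^*}+\nabla H_t .$$
The function $H_t$ is harmonic. Its boundary value is $2\pi\operatorname{sign}t_i$ between $b_i$ and $\gamma_i(t_i)$, and $0$ off these disjoint arcs.

By (2), (8) and (a),
$$F_2(j^t)=Lt+O(|t|^2),\qquad (Lt)_k=8\pi^2d_k\sum_it_i\,\nabla_zP(a_k^*,b_i)^\perp,\tag{9}$$
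and $L$ is invertible.

**Step 2: uniform estimates.** Consider the double-layer kernel $K_i(z,s)=2\,\partial_s\arg(\gamma_i(s)-z)$. Since $\partial\Omega$ is smooth, its restriction to $z\in\partial\Omega$ extends smoothly across $z=\gamma_i(s)$. Let $k_i(\cdot,s)$ be the harmonic extension of this restriction. It is smooth in $(z,s)$ up to the boundary. The classical jump relation gives
$$2\pi P(z,\gamma_i(s))=K_i(z,s)-k_i(z,s).$$
Integrating in $s$ and differentiating in $z$, we obtain
$$j^t=\sum_{k=1}^nd_kv_{a_k^*}+\sum_{i=1}^{2n}\big(2v_{\gamma_i(t_i)}-2v_{b_i}\big)+r_t,\tag{10}$$
where $r_t$ is divergence free and smooth in $(t,z)$ up to the boundary.

It follows that $H_t\in W^{1,p}(\Omega)$, that $\|j^t\|_p^p\le C/\varepsilon$, and that $t\mapsto j^t$ is continuous into $L^p$. For small $t$, the singular points of different summands in (10) stay a fixed distance apart, each bracket counting as one summand. Lemma 3 gives $\delta(j^t)\le C\varepsilon$, uniformly in $t$. By Lemma 2 and (9),
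$$\|\nabla\phi[j^t]\|_p\le C\varepsilon,\qquad\big|t-L^{-1}F_p(\widehat{j^t})\big|\le C_0(\varepsilon+|t|^2).\tag{11}$$

**Step 3: cancelling the forces.** For small $\varepsilon$, the continuous map $t\mapsto t-L^{-1}F_p(\widehat{j^t})$ sends the ball $|t|\le2C_0\varepsilon$ into itself. Brouwer's theorem gives $t$ in this ball with $F_p(\widehat{j^t})=0$. Put
$$\theta_p=H_t+\phi[j^t],\qquad u_p=e^{i\theta_p}u_* .$$
By Lemma 1, $u_p$ is stationary $p$-harmonic. Its trace is $g$, because the trace of $\theta_p$ takes values in $2\pi\mathbb Z$.

By Lemma 4, $\theta_p$ is $C^1$ on $\overline\Omega$ away from $a^*$ and the endpoints of the arcs. Thus $u_p$ has degree $d_k\neq0$ on all small circles around $a_k^*$, and its singular set in $\Omega$ is exactly $a^*$. The estimate in (c) follows from Lemma 4, (11) and $\|H_t\|_{C^1(K)}\le C_K|t|$.

For the alternative statement, take instead $H_t=\operatorname{Re}\sum_{m=1}^nt_mz^m$ with $t\in\mathbb C^n$. By polynomial interpolation, $t\mapsto(\nabla H_t(a_k^*))_k$ is a real linear isomorphism. So (11) holds for an invertible $L$, and Step 3 applies. The resulting maps are boundary-regular, with traces $ge^{iH_t}$ and $|t|\le C\varepsilon$. ∎

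## 4. Proof of Theorem 2

All estimates in this section are locally uniform in $a$.

**Step 1: values.** By (5) and Lemma 2, $\|\hat j_a\|_p^p=\|j_a\|_p^p+O(\varepsilon^2)$. For a fixed small $r$,
$$\|j_a\|_p^p-\frac{2\pi}\varepsilon\sum|d_k|^p=\int\Big(|j_a|^p-\sum\mathbf 1_{B_r(a_k)}|d_kv_{a_k}|^p\Big)+2\pi\sum|d_k|^p\,\frac{r^\varepsilon-1}\varepsilon .$$
Let $\varrho=\operatorname{dist}(z,a)$. Since $j_a-d_kv_{a_k}$ is bounded near $a_k$, the integrand and its first two $p$-derivatives are bounded by the integrable function $C\varrho^{-1}(1+\log^2\varrho)$. At $\varepsilon=0$, the right side has value $W(a)$ and $\varepsilon$-derivative $V(a)$. Taylor's formula gives the first expansion in (1).

Let $V_\rho$ be the expression whose limit defines $V$, and let $\Lambda(\xi)=|\xi|^2\log|\xi|$, a $C^1$ function. Up to a term independent of $h$,
$$V_\rho(a+h)=-\int_{\Omega_\rho(a)}\Lambda\big(M_h^{-T}(j_a+\nabla\psi_h)\big)J_h .$$
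The $h$-derivative of the integrand is continuous in $h$ and bounded by $C\varrho^{-1}(1+|\log\varrho|)$. Hence $V\in C^1$ and $V_\rho\to V$ in $C^1_{\rm loc}$.

**Step 2: a two-sided Taylor estimate.** Fix $a^0\in\mathcal U$ and $\eta>0$. We claim that there is $r>0$ such that, whenever $\varepsilon$, $|a-a^0|$ and $|h|$ are less than $r$,
$$\Big|W_p(a+h)-W_p(a)-F_p(\hat j_a)\cdot h-\tfrac12D^2W(a^0)[h,h]\Big|\le\eta|h|^2.\tag{12}$$

Write $j=j_{a^0}$. Its complex conjugate is a nonzero meromorphic function, so $\Sigma=a^0\cup\{j=0\}$ is locally finite in $\Omega$. Choose the cut-offs so that $\operatorname{supp}\nabla\chi_k$ avoids $\Sigma$. Take two linear maps, to be specified below:

- $h\mapsto\psi[h]\in C_c^\infty(\Omega)$, with $\nabla\psi[h]=0$ near $\Sigma$;
- $h\mapsto Y[h]\in C^\infty(\overline\Omega,\mathbb R^2)$, with $Y[h]$ divergence free and zero near $a^0$.

With $\xi=\hat j_a$ and $\sigma=A(\xi)+Y[h]$, define
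$$E^+_{p,a}(h)=\int\Big(|M_h^{-T}(\xi+\nabla\psi[h])|^pJ_h-|\xi|^p\Big),$$
$$E^-_{p,a}(h)=\int\Big(p\,\xi\cdot\sigma-(p-1)|M_h\sigma|^qJ_h^{1-q}-|\xi|^p\Big).$$
Both integrands vanish near $a^0$. The definitions therefore also make sense for $(p,a)=(2,a^0)$, with $\xi=j$. For $p<2$ we have
$$E^-_{p,a}(h)\le W_p(a+h)-W_p(a)\le E^+_{p,a}(h).\tag{13}$$
The upper bound is immediate from (6). For the lower bound, use Young's inequality $|x|^p\ge p\,x\cdot y-(p-1)|y|^q$ in (6), with $x=M_h^{-T}(\xi+\nabla\phi)$ and $y=M_h\sigma/J_h$, and note that $\int\sigma\cdot\nabla\phi=0$.

As $(p,a)\to(2,a^0)$, we have $\xi\to j$ locally uniformly in $\overline\Omega\setminus a^0$. The integrand of $E^+$ is supported in a fixed compact subset of $\Omega\setminus\Sigma$, where $|j|$ is bounded below. In $E^-$, the function $|\cdot|^q$ is $C^2$, with derivatives bounded on bounded sets uniformly for $2\le q\le3$. These derivatives are jointly continuous in $q$ and the argument away from the origin, and $j\ne0$ almost everywhere. Hence $E^\pm_{p,a}$ are $C^2$ on a fixed neighbourhood of $0$, and dominated convergence gives
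$$D^2E^\pm_{p,a}(h)\to D^2E^\pm_{2,a^0}(0)\qquad\text{as }(p,a,h)\to(2,a^0,0).\tag{14}$$
Both functions vanish at $0$, so by (13) they have the same gradient there. Differentiating $E^+$ and using $\operatorname{div}A(\xi)=0$ shows that this gradient is $F_p(\xi)$.

It remains to choose $\psi$ and $Y$. Let $\psi_h$ be as in (7) with $a=a^0$. The field $G_h(j+\nabla\psi_h)$ is divergence free, by a change of variables in $\operatorname{div}j_{a^0+h}=0$. So $Y_h=G_h(j+\nabla\psi_h)-j$ is smooth on $\overline\Omega$ and divergence free, and $Y_0=0$. Completing squares and using (7) gives
$$E^+_{2,a^0}(h)=W(a^0+h)-W(a^0)+\int\big|G_h^{1/2}\nabla(\psi[h]-\psi_h)\big|^2,$$
$$E^-_{2,a^0}(h)=W(a^0+h)-W(a^0)-\int\big|G_h^{-1/2}(Y[h]-Y_h)\big|^2 .$$

Each partial derivative of $\psi_h$ at $h=0$ can be approximated in $H^1_0$ by admissible functions. Indeed, first approximate it by some $f\in C_c^\infty(\Omega)$. Then subtract $\zeta_\rho(f-f(y))$ at each of the finitely many $y\in\Sigma\cap\operatorname{supp}f$, where $\zeta_\rho$ is a cut-off at scale $\rho$ around $y$. This changes $f$ by $O(\rho)$ in $H^1$.

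Likewise, each partial derivative of $Y_h$ at $h=0$ can be approximated in $L^2$ by admissible fields. Near $a_k^0$, write it as $\nabla^\perp f$ with $f(a_k^0)=0$, and subtract $\nabla^\perp(\zeta_\rho f)$.

We can thus make both $D^2E^\pm_{2,a^0}(0)$ as close to $D^2W(a^0)$ as we wish. Now (13), (14) and Taylor's formula prove (12).

**Step 3: derivatives.** By (12), $\nabla W_p(a)=F_p(\hat j_a)$. Lemma 1 then gives the stationarity criterion.

Put $R(a)=W_p(a)-\frac12D^2W(a^0)[a,a]$. By (12), $R+\eta|a|^2$ is convex and $R-\eta|a|^2$ is concave on $B_{r/2}(a^0)$. Mollifying, we see that $R\in C^{1,1}$ there, with $|D^2R|\le2\eta$. A finite covering gives the third expansion in (1).

Let $\ell_p\to0$ be the $L^\infty$ norm of $D^2(W_p-W)$ on a neighbourhood of $\overline{\mathcal U'}$. For a unit vector $e$ and $t=M\varepsilon$, Step 1 gives
$$\frac{\partial_e(W_p-W)(a)}\varepsilon=\frac{V(a+te)-V(a)}t+O\Big(\frac1M+M\ell_p\Big).$$
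Let $p\uparrow2$ and then $M\to\infty$. This proves the second expansion in (1).

**Step 4: consequences.**

(a) Take an arbitrarily small isolating neighbourhood of $Z$. For $p$ near $2$, it is isolating for the negative gradient flows of $(1-s)W+sW_p$, $0\le s\le1$. The Conley index is invariant under such a continuation [C]. So the maximal invariant set for $W_p$ in this neighbourhood is nonempty. A nonempty compact invariant set of a gradient flow contains a critical point.

(b) By (1), the map $a\mapsto a-D^2W(a^*)^{-1}\nabla W_p(a)$ is a $\frac12$-contraction on a fixed small ball around $a^*$, and it moves $a^*$ by $O(\varepsilon)$. It has a unique fixed point $a_p=a^*+O(\varepsilon)$. Substituting in (1) gives the expansion.

(c) Take all $d_k=1$. Then $W$ and $W_p$ are functions on the unordered configuration space $\mathcal C$. We have $W\to+\infty$ when points collide or approach $\partial\Omega$ [BBH, Chapter I].

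The space $\mathcal C$ is aspherical. Its fundamental group, the braid group, contains $\mathbb Z^{n-1}$, generated by the full twists of the first $k$ strands, $2\le k\le n$. Thus there is a $\pi_1$-injective map $\mathbb T^{n-1}\to\mathcal C$; call its image $K$. All classes in $H^1(\mathbb T^{n-1})$ vanish on the preimage of any open set contractible in $\mathcal C$. The cup-length argument therefore gives $\operatorname{cat}_{\mathcal C}K\ge n$.

Let $c=\max_KW$ and $\widetilde W=W+\lambda(W)(W_p-W)$, where $\lambda$ is smooth, equal to $1$ below $c+2$ and to $0$ above $c+3$. For $p$ near $2$, $\widetilde W$ is locally $C^{1,1}$, proper and bounded below, and $|\widetilde W-W|<1$. The Lusternik–Schnirelmann theorem gives at least $n$ critical points with $\widetilde W<c+1$. Near these points $\widetilde W=W_p$. ∎

## 5. Proof of Theorem 3

Write $\xi=ju_p$ and $S=S_p(\xi)$, and put
$$\Theta(y,r)=\varepsilon r^{-\varepsilon}\int_{B_r(y)\cap\Omega}|\xi|^p .$$
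Call $y\in\Omega$ *singular* if $u_p$ is not continuous in any neighbourhood of $y$. We use Stern's density bound [S, Proposition 3.1]. Together with the interior monotonicity formula, it states that for a stationary $p$-harmonic map to $\mathbb S^1$,
$$\Theta(y,r)\ge2\pi\qquad\text{if $y$ is singular and }B_r(y)\subset\Omega.\tag{15}$$

By Lemma 5, $u_p\to u_*$ in $C^1_{\rm loc}(\Omega\setminus a^*)$. Applying Lemma 4 to the phase of $u_p/u_*$ in a thin collar, which may depend on $p$, shows that $u_p$ is $C^1$ up to $\partial\Omega$. With $\nu$ the outer normal, it follows that
$$\int_\Omega S:DX=\int_{\partial\Omega}S\nu\cdot X\qquad\text{for all Lipschitz }X.\tag{16}$$

**Step 1: a boundary estimate.** We adapt the Pohozaev argument of [BBH], replacing the dilation field by a field holomorphic near $\partial\Omega$.

Let $\tau$, $\kappa$ and $\ell$ be the positive unit tangent, the curvature and the length of $\partial\Omega$. Since $\int\kappa\,ds=2\pi$, there is a periodic $f$ with $f'=2\pi/\ell-\kappa$. The field $Y=\nu+f\tau$ satisfies
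$$Y\cdot\nu=1,\qquad\partial_sY\cdot\tau=2\pi/\ell .$$

Fix $z_0\in\Omega$. By Walsh's theorem, Laurent polynomials in $z-z_0$ are dense in $C(\partial\Omega,\mathbb C)$. Approximate $\partial_sY/\tau$ by such polynomials. Their residues tend to $0$, because $\oint dY=0$, and so may be removed. Integrating, we approximate $Y$ in $C^1(\partial\Omega)$ by functions holomorphic near $\partial\Omega$. One of them, $X_0$, satisfies $X_0\cdot\nu\ge\frac12$ on $\partial\Omega$ and $\operatorname{Re}X_0'\ge c>0$ on a fixed collar avoiding $a^*$.

Let $\zeta\ge0$ be a cut-off supported in this collar and equal to $1$ near $\partial\Omega$. Put $\mu_p=\varepsilon\zeta|\xi|^p\,dx\,dy$ on $\Omega$. The matrix $S$ is symmetric with trace $-\varepsilon|\xi|^p$. So for $X$ holomorphic on the collar, (16) gives
$$\int_{\partial\Omega}S\nu\cdot X+\int\operatorname{Re}X'\,d\mu_p=\int_\Omega S\nabla\zeta\cdot X.\tag{17}$$
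On $\operatorname{supp}\nabla\zeta$, $S$ is bounded uniformly in $p$. On $\partial\Omega$ we have $|\xi\cdot\tau|=|\partial_sg|\le C$, so
$$S\nu=(p-1)|\xi|^p\nu+O(|\xi|^{p-1}).$$
Taking $X=X_0$ and using Young's inequality, we obtain
$$\int_{\partial\Omega}|\xi|^p+\mu_p(\Omega)\le C.\tag{18}$$

Now test (16) with radial cut-offs of $z-y$, for $y\in\overline\Omega$. Since $Se_r\cdot e_r\ge-|\xi|^p$, the function $e(r)=\int_{B_r(y)\cap\Omega}|\xi|^p$ satisfies $re'-\varepsilon e\ge-Cr$ almost everywhere, by (18). Hence
$$\Theta(y,s)\le\Theta(y,r)+C\varepsilon\qquad(0<s<r\le1).\tag{19}$$

**Step 2: singular points stay away from $\partial\Omega$.** Suppose that, along a subsequence, singular points $y_p$ converge to $b\in\partial\Omega$. By (18), we may assume $\mu_p\rightharpoonup\mu$ as measures on $\overline\Omega$.

Let $b_p$ be the boundary point nearest to $y_p$. By (15), $\Theta(b_p,2|y_p-b_p|)\ge2^{-\varepsilon}2\pi$. By (19), $\mu(\overline{B_r(b)})\ge2\pi$ for every small $r$. Thus $\mu(\{b\})\ge2\pi$.

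On the other hand, put $w=b+t\nu(b)$ and $X(z)=-(w-b)^2/(z-w)$. For small $t>0$ we have $|z-w|\ge t$ on $\overline\Omega$, so $|X|\le t$ and $|X'|\le1$ there. By (17) and (18),
$$\Big|\int\operatorname{Re}X'\,d\mu\Big|\le Ct .$$
As $t\to0$, $X'$ converges pointwise to $\mathbf 1_{\{b\}}$. So $\mu(\{b\})=0$, a contradiction.

**Step 3: vortices do not split.** The singular points can now accumulate only at $a^*$. For a fixed small $r$, stationarity and $|d_k|=1$ give
$$\varepsilon\int_{B_r(a_k^*)}|\xi|^p=-r\int_{\partial B_r(a_k^*)}Se_r\cdot e_r\longrightarrow2\pi+O(r).$$
Suppose two distinct singular points $y_p,y_p'$ converge to $a_k^*$, and let $m_p$ be their midpoint. Applying (15) to two disjoint discs gives $\Theta(m_p,|y_p-y_p'|)\ge2^{-\varepsilon}4\pi$. By (19), $\liminf\Theta(m_p,r/2)\ge4\pi$. For small $r$, this contradicts the limit above.

The degree of $u_p$ on $\partial B_r(a_k^*)$ is eventually $d_k\neq0$. Hence there is exactly one singular point $a_{p,k}$ near $a_k^*$, and it has degree $d_k$.

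The map $u_p/u_{a_p}$ is continuous on $\overline\Omega\setminus a_p$, has degree zero around each puncture, and equals $1$ on the connected boundary. So it equals $e^{i\phi}$ with $\phi=0$ on $\partial\Omega$ and $\nabla\phi\in L^p$. Points are removable for $W^{1,p}$, so $\phi\in W^{1,p}_0(\Omega)$. The equation $\operatorname{div}A(ju_p)=0$ forces $\phi=\phi[j_{a_p}]$, that is, $u_p=u_{p,a_p}$. Theorem 2 gives the remaining assertions. ∎

## 6. Proof of Theorem 4

### (a) Boundary singularities are necessary

Put $Q(z)=z^2+z^3$ and
$$f(z)=\frac{e^{Q(z)}}z=\frac1z+z+z^2+\frac{z^3}2+\cdots .$$
Let $T$ be the entire function with $T'=f-1/z$ and $T(0)=0$, and take $g=ze^{i\operatorname{Im}T}$. For one vortex of degree one at $a=x+iy$,
$$u_a=\frac{U_a}{|U_a|},\qquad U_a=(z-a)(1-\bar az)e^{T}.$$
Thus $|\nabla u_a|=|f_a|$, where
$$f_a=\frac{U_a'}{U_a}=\frac1{z-a}-\frac{\bar a}{1-\bar az}+T' .$$
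By (2) and (8),
$$\frac{\nabla W(a)}{4\pi}=\frac a{1-|a|^2}-\overline{T'(a)}=\big(y^2-x^2,\ 2y+2xy\big)+O(|a|^3).\tag{20}$$
At a critical point near $0$, the second component gives $y=O(|x|^3)$, and the first then gives $x=0$. So $a^*=0$ is an isolated critical point.

We compute $\partial_xV(0)$. We have $f_0=f$ and $\partial_xf_a|_{a=0}=z^{-2}-1$. Therefore
$$\partial_xV_\rho(0)=-\operatorname{Re}\int_{\rho<|z|<1}(2\log|f|+1)\,\bar f\,(z^{-2}-1)+\int_{\partial B_\rho}|f|^2\log|f|\,\cos\theta\,ds .$$
The last integral is $O(\rho|\log\rho|)$, because $|f|=\rho^{-1}(1+O(\rho^2))$ on $\partial B_\rho$.

In the first integral, write $2\log|f|+1=Q+(\overline Q+1-2\log|z|)$. Neither $f$ nor $Qf$ has a constant term or a $z^{-2}$ term. So the part in parentheses contributes zero on every circle. For the remaining part, use $Q\,(z^{-2}-1)=1+z-z^2-z^3$ and $\int_\Omega|z|^{2m}=\pi/(m+1)$. Since $V_\rho\to V$ in $C^1_{\rm loc}$,
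$$\partial_xV(0)=-\pi\Big(\frac12-\frac13-\frac18\Big)=-\frac\pi{24}.$$

Suppose $u_0$ were a limit of boundary-regular stationary maps with trace $g$. Theorem 3 would give $a_p=x+iy\to0$ with $\nabla W_p(a_p)=0$. By (1) and (20), the second component gives $y=O(|x|^3+\varepsilon)$. The first component then reads
$$0=-4\pi x^2-\frac\pi{24}\,\varepsilon+o(x^2+\varepsilon),$$
which is impossible. ∎

### (b) Vortices of higher degree split

For $g=z^d$ and $\sum d_k=d$, we have $u_a=U/|U|$ with $U=\prod_k[(z-a_k)(1-\bar a_kz)]^{d_k}$. On $\partial\Omega$, $\log|U|$ has mean zero and constant normal derivative. Integrating $|\nabla\log|U||^2$ by parts therefore gives
$$W(a)=-2\pi\sum_{k\ne l}d_kd_l\log|a_k-a_l|-2\pi\sum_{k,l}d_kd_l\log|1-\bar a_la_k|.\tag{21}$$
For a single vortex this is $-2\pi d^2\log(1-|a|^2)$, which has a nondegenerate minimum at $0$. The map $(z/|z|)^d$ solves $\operatorname{div}A(ju)=0$, and it is stationary by Lemma 1 and rotational symmetry.

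Put $m=2d-1$ and $\omega=e^{2\pi i/m}$. Let $a(s)$ consist of vortices of degree $1$ at $s\omega^k$, $1\le k\le m$, and one of degree $1-d$ at $0$. This centred polygon is a classical point-vortex equilibrium in the plane; see [A]. The $\log s$ terms in (21) cancel, leaving
$$W(a(s))=-2\pi m\log m-2\pi m\log(1-s^{2m}).\tag{22}$$

The fields $j^s=j_{a(s)}$ extend continuously in $L^p$ to $s=0$, with $j^0=dv_0=\widehat{j^0}$. Hence $e_p(s)=W_p(a(s))$ extends continuously to $[0,\frac12]$. As $p\uparrow2$,
$$e_p(0)=\frac{2\pi}\varepsilon\big(d^p-m-(d-1)^p\big)\longrightarrow-2\pi\big(d^2\log d-(d-1)^2\log(d-1)\big).$$
The inequalities $1-1/t<\log t<t-1$, valid for $t>1$, give
$$d^2\log d-(d-1)^2\log(d-1)=m\log d+(d-1)^2\log\frac d{d-1}<m\log d+d-1<m\log m .$$
So $\lim e_p(0)>-2\pi m\log m$.

By (1), $e_p$ converges locally uniformly on $(0,\frac12]$ to the strictly increasing function (22). Consequently a minimum point $s_p$ of $e_p$ on $[0,\frac12]$ satisfies $s_p>0$ for $p$ near $2$, and $s_p\to0$.

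Let $u_p=u_{p,a(s_p)}$. By uniqueness of the minimiser, $u_p(\omega z)=\omega^du_p(z)$ and $u_p(\bar z)=\overline{u_p(z)}$. By Lemma 1, the force at $0$ therefore vanishes, and the force at $s_p\omega^k$ is $\lambda\omega^k$ for a single real number $\lambda$. Taking $\phi=0$ in (6) gives, for fixed $p$ and small $t$ of either sign,
$$0\le e_p(s_p+t)-e_p(s_p)\le m\lambda t+O(t^2).$$
Thus $\lambda=0$, and $u_p$ is stationary. It has $m+1=2d$ vortices.

Finally, $j^s$ is a sum of $m+1$ vortex fields and a uniformly bounded divergence-free field. Each summand has $p$-energy at most $C/\varepsilon$. Lemma 3 and the Cauchy–Schwarz inequality give
$$\delta(j^s)\le C\varepsilon^{1-1/q}=C\varepsilon^{1/p},$$
uniformly for $s\in[0,\frac12]$. By Lemmas 2 and 4, $u_p$ is boundary-regular and $\phi[j^{s_p}]\to0$ in $C^1_{\rm loc}(\overline\Omega\setminus\{0\})$. Since $s_p\to0$, we conclude that $u_p\to(z/|z|)^d$ in the same sense. ∎
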